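\documentclass[a4paper,10pt,DIV=9]{scrartcl}

\usepackage{amssymb,amsmath,mathtools,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{MQ}{Main question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pR}{\mathbb{R}_{>0}}
\newcommand{\nnR}{\mathbb{R}_{\ge 0}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fsL}{\textnormal{L}}
\newcommand{\fsH}{\textnormal{H}}
\newcommand{\fsW}{\textnormal{W}}
\newcommand{\fsC}{\mathscr{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\init}{\mathrm{init}}

\title{A short proof of the nonlocal-to-local limit for generalised SKT systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

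\begin{document}
\maketitle

\begin{abstract}
  Dietert and Moussa proved that a generalised SKT system, mollified
  by two mutually reflected kernels, has solutions which dissipate the
  entropy and converge to a solution of the local system as the
  kernels concentrate. We give a short self-contained proof of both
  statements under the same assumptions. The entropy structure implies
  an inequality between any two states, so that the entropy also
  persists when the Laplacian is replaced by a bounded jump operator.
  The system then becomes an ordinary differential equation in
  $\fsL^\infty$, on which every estimate is a direct computation. One
  compactness argument yields both the existence theorem and the local
  limit. No linear parabolic theory, Schauder fixed point, truncation
  or compensated compactness is needed.
\end{abstract}

\section{Introduction}

\subsection{Nonlocal SKT systems with entropy structure}

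We consider two densities $u=(u_1,u_2)$ on $Q_T:=[0,T)\times\T^d$,
where $\T^d=\R^d/\Z^d$ and $T>0$ is arbitrary. They start from
$u^\init$ and solve
\begin{equation}\label{eq:system}
  \partial_t u_i=\Delta(a_iu_i),\qquad
  a_1:=\mu_1(u_2)\star\rho,\qquad a_2:=\mu_2(u_1)\star\check\rho .
\end{equation}
The rates $\mu_1,\mu_2\in\fsC^0(\nnR)\cap\fsC^1(\pR)$ are positive,
the kernel $\rho$ is a probability measure on $\T^d$, and $\check\rho$
is its image under $y\mapsto-y$. When $\rho$ is the Dirac mass at the
origin, \eqref{eq:system} is the local system
\begin{equation}\label{eq:local}
  \partial_t u_i=\Delta F_i(u),\qquad
  F(v):=\big(\mu_1(v_2)v_1,\ \mu_2(v_1)v_2\big).
\end{equation}
The structural assumption, taken from \cite{DM}, involves only $F$.

\begin{defi}[Uniform entropy structure]\label{def:entropy}
  A \emph{uniform entropy structure} for \eqref{eq:local} consists of
  non-negative \emph{entropy densities}
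  $h_1,h_2\in\fsC^0(\nnR)\cap\fsC^2(\pR)$ and Borel
  \emph{dissipations} $\alpha_1,\alpha_2:\nnR\to\nnR$ such that
  $M(v):=\operatorname{diag}\big(h_1''(v_1),h_2''(v_2)\big)\,\mathrm{D}F(v)$
  satisfies
  \begin{equation}\label{eq:M}
    z\cdot M(v)z>0\quad\text{and}\quad
    z\cdot M(v)z\ge\sum_{i}\alpha_i(v_i)^2z_i^2
  \end{equation}
  for all $v\in\pR^2$ and $z\in\R^2\setminus\{0\}$. The \emph{entropy}
  is $H(u):=\sum_i\int_{\T^d}h_i(u_i)$.
\end{defi}

The diagonal entries of $M(v)$ are $h_1''(v_1)\mu_1(v_2)$ and
$h_2''(v_2)\mu_2(v_1)$. Hence $h_i''>0$ and $\alpha_i$ is locally
bounded on $\pR$, and we can set
\[
  \beta_i(r):=\int_1^r\alpha_i,\qquad
  D(t):=\sum_i\int_{\T^d}|\nabla\beta_i(u_i(t))|^2 .
\]
By the chain rule, $D$ is the dissipation
$\sum_i\int\alpha_i(u_i)^2|\nabla u_i|^2$ of \cite{DM}, written so that
it still makes sense when $u_i$ itself is not known to have a weak
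gradient.

The basic example is the model of Shigesada, Kawasaki and Teramoto
\cite{SKT}, where $\mu_1(r)=d_1+d_{12}r$ and $\mu_2(r)=d_2+d_{21}r$
with positive coefficients. With $\psi(r)=r\log r-r+1$, the densities
$h_1=d_{21}\psi$ and $h_2=d_{12}\psi$ (see \cite{CJ}) give
\[
  z\cdot M(v)z=\frac{d_1d_{21}}{v_1}z_1^2+\frac{d_2d_{12}}{v_2}z_2^2
  +\frac{d_{12}d_{21}}{v_1v_2}(v_2z_1+v_1z_2)^2 .
\]

\paragraph{Derivation from particle models}

Fontbona and M\'el\'eard \cite{FM} obtained nonlocal cross-diffusion
systems as limits of particle systems, and asked whether the local
model is recovered when the kernels concentrate. The triangular case
was treated in \cite{Mou20} and the case of small cross-diffusion in
\cite{CDHJ}. Dietert and Moussa \cite{DM} discovered that the
reflection in \eqref{eq:system} preserves the entropy, and answered the
question for the full system. Their answer consists of an existence
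theorem and a convergence theorem \cite[Theorems~9 and~11]{DM}.

For existence they use the well-posedness and stability theory of the
Kolmogorov equation from \cite{Mou20} and two corollaries of it. They
then truncate the rates, apply the Aubin--Lions lemma and Schauder's
theorem, and remove the truncation by a continuation argument. The
convergence needs a second compactness method, which combines a
compensated compactness result from \cite{Mou16} with Minty's trick.

\begin{MQ}
  Can both theorems be obtained from one elementary argument, in which
  no parabolic equation has to be solved?
\end{MQ}

We show that they can. We replace $\Delta$ by a bounded operator and
solve the resulting equation by the Cauchy--Lipschitz theorem. The
passage back to $\Delta$ and the concentration of $\rho$ are then two
cases of the same stability statement.

\paragraph{Related approximation results}

The closest earlier constructions concern linear rates. Galiano and
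Velasco \cite{GV} approximate the local SKT model with self-diffusion
by putting an integral operator in place of the Laplacian, and a
lattice Laplacian is used in \cite{DDD}. Herda and Zurek \cite{HZ}
prove the convergence of a finite volume scheme for the convolution
model, along with discrete versions of the estimates of \cite{DM}. The
entropy estimates in these works use the algebra of the logarithm. For
superlinear power rates, Hirvonen, J\"ungel and Pollino \cite{HJP}
treat integral operators by explicit inequalities between powers.
General rates require another argument, which is
Lemma~\ref{lem:twopoint} below. Its proof integrates along a segment in
the entropy variables, a device used by Tadmor \cite{Tad} for
conservation laws; see \cite{JZ} for a related discrete chain rule.

The other ideas are known, and we prove them in the form needed here.
The pairing of $u_1(x)$ with $u_2(x-y)$, the exponential barriers and
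the uniform integrability of the fluxes come from \cite{DM}. The
duality estimate goes back to Pierre and Schmitt \cite{PS}, and its
proof by integration in time is classical, see \cite{Pie}. The
compactness step follows the idea of Kruzhkov's lemma \cite{Kru}, which
is also behind \cite{HZ}. The monotone approximation \eqref{eq:mono} is
standard for Dirichlet forms \cite{FOT}.

\paragraph{Plan}

Subsection~\ref{sec:jump} introduces the jump operator and shows that
it respects the entropy. The two theorems are stated in
Subsection~\ref{sec:results} and proved in Section~\ref{sec:proofs}.
Besides basic integration theory and Fourier series, we use three
textbook facts: the Cauchy--Lipschitz theorem in a Banach space, the
compactness of the embedding of $\fsW^{1,1}((0,T)\times\T^d)$ in
$\fsL^1(Q_T)$, and the embedding
\begin{equation}\label{eq:embedding}
  \fsL^2(0,T;\fsH^1(\T^d))\cap\fsH^1(0,T;\fsH^{-1}(\T^d))
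  \subset\fsC^0([0,T];\fsL^2(\T^d)).
\end{equation}
The paper \cite{DM} also contains a different regularisation for
bounded domains, which we do not discuss.

\subsection{Regularisation of the Laplacian}\label{sec:jump}

Let $G_s$, $s>0$, be the heat kernel of $\T^d$. It is smooth, even and
positive, and has integral $1$. For $\ep>0$ we define
\[
  \Delta_\ep f:=\frac{G_\ep\star f-f}{\ep}
\]
and the symmetric form
\[
  \E_\ep(f,g):=\frac1{2\ep}\iint_{\T^d\times\T^d}G_\ep(x-x')
  \big(f(x)-f(x')\big)\big(g(x)-g(x')\big)\,\dd x\,\dd x' .
\]
For $f,g\in\fsL^2(\T^d)$, expanding the product gives
$\E_\ep(f,g)=-\int_{\T^d}f\,\Delta_\ep g$, and thus
\[
  \E_\ep(f):=\E_\ep(f,f)
  =\sum_{k\in\Z^d}\frac{1-e^{-4\pi^2|k|^2\ep}}{\ep}\,|\hat f(k)|^2 .
\]
For a real measurable $f\notin\fsL^2$ we have $\E_\ep(f)=\infty$,
because $\min G_\ep>0$. We also write $\Delta_0:=\Delta$ and
$\E_0(f):=\int_{\T^d}|\nabla f|^2$, with $\E_0(f)=\infty$ outside
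$\fsH^1$. The Fourier formula and the equation
$\partial_sG_s=\Delta G_s$ give
\begin{align}
  &\E_\ep(f)\uparrow\E_0(f) &&\text{as }\ep\downarrow0,\label{eq:mono}\\
  &\E_\ep(f)\ge\big\|f-\textstyle\int_{\T^d}f\big\|_{\fsL^2}^2
  &&\text{for }\ep\le1/2,\ f\in\fsL^2(\T^d),\label{eq:poincare}\\
  &\Delta_\ep f=\frac1\ep\int_0^\ep G_s\star\Delta f\,\dd s
  &&\text{for }\ep>0,\ f\in\fsC^2(\T^d).\label{eq:average}
\end{align}
In particular $\|\Delta_\ep f\|_\infty\le\|\Delta f\|_\infty$, and
$\Delta_\ep f\to\Delta f$ uniformly as $\ep\to0$, for $f\in\fsC^2$.

For $0\le\ep\le1/2$ we study the system
\begin{equation}\label{eq:jump}
  \partial_tu_i=\Delta_\ep(a_iu_i),\qquad u_i(0)=u_i^\init,
\end{equation}
with $a_i$ as in \eqref{eq:system}. A \emph{weak solution} is a
non-negative pair $u$ such that $u_i$, $\mu_1(u_2)$, $\mu_2(u_1)$ and
$a_iu_i$ are integrable on $Q_T$ and
\begin{equation}\label{eq:weak}
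  \int_{Q_T}\big(u_i\,\partial_t\varphi+a_iu_i\,\Delta_\ep\varphi\big)
  +\int_{\T^d}u_i^\init\varphi(0,\cdot)=0
  \qquad\text{for all }\varphi\in\fsC_c^\infty(Q_T).
\end{equation}
For $\ep=0$ this is the distributional formulation of
\eqref{eq:system}.

The form $\E_\ep$ compares values at two points, so we need a two-point
version of \eqref{eq:M}.

\begin{lemma}\label{lem:twopoint}
  Given a uniform entropy structure, all $v,w\in\pR^2$ satisfy
  \begin{equation}\label{eq:twopoint}
    \sum_i\big(h_i'(v_i)-h_i'(w_i)\big)\big(F_i(v)-F_i(w)\big)
    \ge\sum_i|\beta_i(v_i)-\beta_i(w_i)|^2 .
  \end{equation}
  For every compact interval $I\subset\pR$ there is $c_I>0$ such that
  the left-hand side is also at least $c_I|v-w|^2$ when $v,w\in I^2$.
\end{lemma}

\begin{proof}
  As $h_i''>0$, the map $h_i'$ is a $\fsC^1$ diffeomorphism from $\pR$
  onto an interval. So
  \[
    h_i'(p_i(s))=(1-s)\,h_i'(w_i)+s\,h_i'(v_i),\qquad s\in[0,1],
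  \]
  defines a $\fsC^1$ path $p$ from $w$ to $v$ with monotone components,
  and $h_i''(p_i)\dot p_i$ is the constant $h_i'(v_i)-h_i'(w_i)$. Since
  $F(v)-F(w)=\int_0^1\mathrm DF(p)\dot p\,\dd s$, the left-hand side of
  \eqref{eq:twopoint} equals
  \[
    \int_0^1\dot p\cdot M(p)\dot p\,\dd s
    \ge\sum_i\int_0^1\alpha_i(p_i)^2\dot p_i^2\,\dd s
    \ge\sum_i\Big(\int_0^1\alpha_i(p_i)\dot p_i\,\dd s\Big)^2 ,
  \]
  and the last sum is the right-hand side. If $v,w\in I^2$, the path
  stays in $I^2$. There $z\cdot Mz\ge c_I|z|^2$ by continuity and
  compactness, and the same computation gives the second bound.
\end{proof}

Averaging this inequality against $\rho$ shows that the entropy
persists.

\begin{prop}\label{prop:entropy}
  Let $\ep>0$ and let $u_1,u_2$ be measurable functions from $\T^d$ to
  a compact interval $I\subset\pR$. Then
  \[
    -\sum_i\int_{\T^d}h_i'(u_i)\,\Delta_\ep(a_iu_i)
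    \ge\max\Big\{\sum_i\E_\ep(\beta_i(u_i)),\ c_I\sum_i\E_\ep(u_i)\Big\}.
  \]
\end{prop}

\begin{proof}
  For $y\in\T^d$ put $u^y(x):=(u_1(x),u_2(x-y))$. Then
  \begin{align*}
    u_1(x)&=u_1^y(x), & (a_1u_1)(x)&=\int_{\T^d}F_1(u^y(x))\,\rho(\dd y),\\
    u_2(x)&=u_2^y(x+y), & (a_2u_2)(x)&=\int_{\T^d}F_2(u^y(x+y))\,\rho(\dd y).
  \end{align*}
  The form $\E_\ep$ is unchanged when both arguments are translated by
  $y$. The left-hand side in the statement is therefore
  \[
    \sum_i\E_\ep\big(h_i'(u_i),a_iu_i\big)
    =\int_{\T^d}\sum_i\E_\ep\big(h_i'(u_i^y),F_i(u^y)\big)\,\rho(\dd y).
  \]
  By Lemma~\ref{lem:twopoint} with $v=u^y(x)$ and $w=u^y(x')$, the
  integrand dominates both $\sum_i\E_\ep(\beta_i(u_i^y))$ and
  $c_I\sum_i\E_\ep(u_i^y)$. Neither quantity depends on $y$.
\end{proof}

\subsection{Results}\label{sec:results}

From now on we fix a uniform entropy structure and assume that, for
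some constants $\delta,A,\gamma>0$ and all $r\ge0$,
\begin{gather}
  \delta\le\mu_1(r)\le A(1+h_2(r)),\qquad
  \delta\le\mu_2(r)\le A(1+h_1(r)),\label{eq:rates}\\
  \gamma\le u_i^\init\le\gamma^{-1}.\notag
\end{gather}
We write $H^\init:=H(u^\init)$ and $B:=T(1+H^\init)$. The first
statement is \cite[Theorem~9]{DM}.

\begin{thm}\label{thm:existence}
  Let $\rho\in\fsC^2(\T^d)$ be a probability density. Then
  \eqref{eq:system} has a positive weak solution with
  \[
    u_1,u_2\in\fsC^0([0,T];\fsL^2(\T^d))\cap\fsL^2(0,T;\fsH^1(\T^d))
    \cap\fsL^\infty(Q_T).
  \]
  The functions $u_i$ and $h_i(u_i)$ belong to
  $\fsC^0([0,T];\fsL^1(\T^d))$, and the following hold for $i=1,2$ and
  all $t\in[0,T]$:
  \begin{itemize}
  \item \emph{conservation of mass:}
    \begin{equation}\label{eq:mass}
      \int_{\T^d}u_i(t)=\int_{\T^d}u_i^\init;
    \end{equation}
  \item \emph{entropy estimate:}
    \begin{equation}\label{eq:ent}
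      H(u(t))+\int_0^tD(s)\,\dd s\le H^\init;
    \end{equation}
  \item \emph{maximum principle:}
    \begin{equation}\label{eq:max}
      \gamma\,e^{-AB\|\Delta\rho\|_\infty}\le u_i
      \le\gamma^{-1}e^{AB\|\Delta\rho\|_\infty};
    \end{equation}
  \item \emph{duality estimate:}
    \begin{equation}\label{eq:dual}
      \int_{Q_T}(a_1u_1+a_2u_2)(u_1+u_2)
      \le2(1+2AB)\int_{\T^d}\big((u_1^\init)^2+(u_2^\init)^2\big).
    \end{equation}
  \end{itemize}
\end{thm}

The second statement is \cite[Theorem~11]{DM} when the limit kernel is
the Dirac mass. Other limits require no extra work.

\begin{thm}\label{thm:limit}
  Assume in addition that $\alpha_1,\alpha_2>0$ almost everywhere and
  that
  \begin{equation}\label{eq:growth}
    \lim_{r\to\infty}\Big(\frac{\mu_1(r)}{h_2(r)+r^2}
    +\frac{\mu_2(r)}{h_1(r)+r^2}\Big)=0 .
  \end{equation}
  Let $\rho_n\in\fsC^2(\T^d)$ be probability densities converging
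  weakly to a probability measure $\rho$, and let $u^n$ be any
  corresponding solutions as in Theorem~\ref{thm:existence}. Then a
  subsequence of $(u^n)_n$ converges in $\fsL^1(Q_T)$ to a weak
  solution $u$ of \eqref{eq:system} with kernel $\rho$. It satisfies
  \eqref{eq:mass} and \eqref{eq:ent} for a.e.\ $t$, as well as
  \eqref{eq:dual}.

  In particular, if $\rho$ is the Dirac mass at the origin, then $u$
  solves the local system \eqref{eq:local}, and \eqref{eq:dual} holds
  with $a_1=\mu_1(u_2)$ and $a_2=\mu_2(u_1)$.
\end{thm}

\begin{remark}
  The normalisation $h_i\ge0$ is tacit in \cite{DM}. Without it $B$ can
  be negative and \eqref{eq:max} can fail. It is no restriction:
  \eqref{eq:rates} forces $h_i>-1$, and replacing $h_i$ by $1+h_i$
  changes only the value of $B$.

  The leading factor $2$ in \eqref{eq:dual} is an unspecified
  dimensional constant in \cite{DM}. The proof of
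  Theorem~\ref{thm:limit} works with any constant in its place.
\end{remark}

\section{The jump scheme on the flat torus}\label{sec:proofs}

One notion of solution serves for all values of the parameters.

\begin{defi}
  Let $0\le\ep\le1/2$ and let $\rho$ be a probability measure. A weak
  solution of \eqref{eq:jump} is \emph{$(\ep,\rho)$-admissible} if it
  satisfies \eqref{eq:dual}, the functions $\beta_i(u_i)$ are finite
  a.e., and
  \begin{equation}\label{eq:entjump}
    H(u(t))+\sum_i\int_0^t\E_\ep(\beta_i(u_i))\le H^\init
    \qquad\text{for a.e. }t\in[0,T].
  \end{equation}
\end{defi}

For $\ep=0$, inequality \eqref{eq:entjump} is \eqref{eq:ent}. Test
functions depending only on time give \eqref{eq:mass} for a.e.\ $t$. By
\eqref{eq:rates}, whenever $H(u(t))\le H^\init$ we have
\begin{equation}\label{eq:L1}
  \int_{\T^d}a_1(t)=\int_{\T^d}\mu_1(u_2(t))\le A(1+H^\init),
\end{equation}
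and likewise for $a_2$. Combining this with \eqref{eq:dual},
$a_i\ge\delta$ and $a_iu_i\le a_i+a_iu_i^2$, we see that all admissible
solutions obey
\begin{equation}\label{eq:uniform}
  \int_{Q_T}\big(h_i(u_i)+u_i^2+a_iu_i+a_iu_i^2\big)\le C,
\end{equation}
with $C$ independent of $\ep$ and $\rho$.

\subsection{Existence of regularised solutions}

\begin{prop}\label{prop:ode}
  Let $\rho\in\fsC^2(\T^d)$ be a probability density. For
  $0<\ep\le1/2$ there is an $(\ep,\rho)$-admissible solution which
  satisfies \eqref{eq:max} and for which $\int_0^T\E_\ep(u_i)$ is
  bounded independently of $\ep$.
\end{prop}

\begin{proof}
  Let $U_R:=\{u\in\fsL^\infty(\T^d)^2:R^{-1}\le u_1,u_2\le R\}$. The
  union of these sets is open in $\fsL^\infty(\T^d)^2$, and the
  right-hand side of \eqref{eq:jump} is bounded and Lipschitz on each
  of them. The Cauchy--Lipschitz theorem gives a maximal $\fsC^1$
  solution in this union, defined on some interval $[0,T^*)$. If
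  $T^*<\infty$, the trajectory is contained in no single $U_R$.

  \medskip\noindent\textsf{\emph{Entropy estimate.}}
  On $[0,T^*)$ we have
  $\frac{\dd}{\dd t}H(u)=\sum_i\int_{\T^d}h_i'(u_i)\Delta_\ep(a_iu_i)$.
  Proposition~\ref{prop:entropy} thus gives the inequality in
  \eqref{eq:entjump}, and hence \eqref{eq:L1}, for every $t<T^*$.

  \medskip\noindent\textsf{\emph{Maximum principle.}}
  We have $\Delta_\ep a_1=\mu_1(u_2)\star\Delta_\ep\rho$, and similarly
  for $a_2$. By \eqref{eq:average} and \eqref{eq:L1},
  \[
    |\Delta_\ep a_i|\le K:=A(1+H^\init)\|\Delta\rho\|_\infty .
  \]
  Consequently both $w=u_i-\gamma^{-1}e^{Kt}$ and
  $w=\gamma e^{-Kt}-u_i$ satisfy $\partial_tw\le\Delta_\ep(a_iw)$ and
  $w(0)\le0$. As $a_i$ and $G_\ep$ are positive, the locally Lipschitz
  function $t\mapsto\int_{\T^d}w^+$ satisfies, for a.e.\ $t$,
  \[
    \frac{\dd}{\dd t}\int_{\T^d}w^+=\int_{\{w>0\}}\partial_tw
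    \le\frac1\ep\int_{\T^d}\big(G_\ep\star(a_iw^+)-a_iw^+\big)=0 .
  \]
  Hence $\gamma e^{-Kt}\le u_i\le\gamma^{-1}e^{Kt}$. This shows that
  $T^*=\infty$ and proves \eqref{eq:max}. On $[0,T]$ we can now apply
  Proposition~\ref{prop:entropy} with the interval $I$ given by
  \eqref{eq:max}, which does not depend on $\ep$. This yields
  $\sum_i\int_0^T\E_\ep(u_i)\le H^\init/c_I$.

  \medskip\noindent\textsf{\emph{Duality estimate.}}
  Put $z:=u_1+u_2$, $f:=a_1u_1+a_2u_2$, $W(t):=\int_0^tf$ and
  $m:=\int_{\T^d}z^\init$. The equations give
  $z=z^\init+\Delta_\ep W$. Multiplying by $f=\partial_tW$ and
  integrating, we find
  \[
    \int_{Q_T}zf=\int_{\T^d}z^\init W(T)-\frac12\E_\ep(W(T))
    \le m\int_{Q_T}f+\frac12\|z^\init\|_{\fsL^2}^2 .
  \]
  For the inequality we split off the mean $\int_{Q_T}f$ of $W(T)$, and
  used Young's inequality and \eqref{eq:poincare} on the remainder.
  Pointwise,
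  $2mf\le\sum_ia_i(m^2+u_i^2)\le m^2(a_1+a_2)+zf$. Therefore
  \[
    \int_{Q_T}zf\le m^2\int_{Q_T}(a_1+a_2)+\|z^\init\|_{\fsL^2}^2
    \le(1+2AB)\|z^\init\|_{\fsL^2}^2 ,
  \]
  by \eqref{eq:L1} and $m\le\|z^\init\|_{\fsL^2}$. This implies
  \eqref{eq:dual}.
\end{proof}

\subsection{Stability of admissible solutions}

\begin{prop}\label{prop:stability}
  Let $\ep_n\in[0,1/2]$ tend to $0$, and let the probability measures
  $\rho_n$ converge weakly to $\rho$. Let $u^n$ be positive
  $(\ep_n,\rho_n)$-admissible solutions such that
  \begin{enumerate}[label=(\roman*)]
  \item $\sup_n\int_0^T\E_{\ep_n}(b_i(u_i^n))<\infty$ for some
    continuous, strictly increasing functions $b_1,b_2:\pR\to\R$;
  \item $(\mu_1(u_2^n))_n$ and $(\mu_2(u_1^n))_n$ are uniformly
    integrable on $Q_T$.
  \end{enumerate}
  Then a subsequence converges a.e.\ and in $\fsL^1(Q_T)$ to a
  $(0,\rho)$-admissible solution.
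\end{prop}

\begin{proof}
  \textsf{\emph{Compactness.}}
  Fix $i$ and write $w_n:=u_i^n$ and $b:=b_i$. For each $\eta\in(0,1)$
  there is $C_\eta$ such that
  \begin{equation}\label{eq:modulus}
    |r-r'|\le\eta(1+r^2+r'^2)+C_\eta|b(r)-b(r')|^2
    \qquad\text{for all }r,r'>0 .
  \end{equation}
  Indeed, suppose that $r-r'>\eta(1+r^2)$. Then $\eta<r<1/\eta$ and
  $r'<r-\eta/2$, so that
  \[
    b(r)-b(r')\ge\kappa:=\min_{\eta\le q\le1/\eta}
    \big(b(q)-b(q-\eta/2)\big)>0,
  \]
  and $C_\eta=1/(\eta\kappa^2)$ is suitable.

  Take $r=w_n(t,x)$ and $r'=w_n(t,x')$ in \eqref{eq:modulus}, and
  integrate against $G_s(x-x')$. This gives
  \[
    \|w_n-G_s\star w_n\|_{\fsL^1(Q_T)}
    \le\eta\Big(T+2\int_{Q_T}w_n^2\Big)+2sC_\eta\int_0^T\E_s(b(w_n)).
  \]
  By \eqref{eq:mono} we have $\E_s\le\E_{\ep_n}$ as soon as
  $\ep_n\le s$. Using (i) and \eqref{eq:uniform}, and choosing first
  $\eta$ and then $s$ small, we obtain
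  \begin{equation}\label{eq:close}
    \lim_{s\to0}\ \limsup_{n\to\infty}\|w_n-G_s\star w_n\|_{\fsL^1(Q_T)}=0 .
  \end{equation}
  For fixed $s$ we have $\nabla(G_s\star w_n)=\nabla G_s\star w_n$ and,
  by \eqref{eq:weak},
  \[
    \partial_t(G_s\star w_n)=(\Delta_{\ep_n}G_s)\star(a_i^nu_i^n).
  \]
  By \eqref{eq:average} and \eqref{eq:uniform}, the sequence
  $(G_s\star w_n)_n$ is thus bounded in $\fsW^{1,1}((0,T)\times\T^d)$,
  hence relatively compact in $\fsL^1(Q_T)$. With \eqref{eq:close},
  this shows that $(w_n)_n$ is totally bounded in $\fsL^1(Q_T)$. Along
  a subsequence, $u^n\to u$ in $\fsL^1(Q_T)$ and a.e.

  \medskip\noindent\textsf{\emph{Limit in the equations.}}
  By (ii) and Vitali's theorem, $\mu_1(u_2^n)\to\mu_1(u_2)$ and
  $\mu_2(u_1^n)\to\mu_2(u_1)$ in $\fsL^1(Q_T)$. Convolution with
  $\rho_n$ is a contraction of $\fsL^1(Q_T)$. Moreover
  $g\star\rho_n\to g\star\rho$ in $\fsL^1(Q_T)$ for bounded continuous
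  $g$, and so for every $g\in\fsL^1(Q_T)$ by density. The same holds
  for $\check\rho_n$. Hence $a_i^n\to a_i$ in $\fsL^1(Q_T)$, and a.e.\
  after a further extraction. For measurable $E\subset Q_T$, the
  Cauchy--Schwarz inequality and \eqref{eq:uniform} give
  \[
    \int_Ea_i^nu_i^n\le\Big(C\int_Ea_i^n\Big)^{1/2}.
  \]
  So the fluxes $a_i^nu_i^n$ are uniformly integrable, and converge to
  $a_iu_i$ in $\fsL^1(Q_T)$. Since
  $\Delta_{\ep_n}\varphi\to\Delta\varphi$ uniformly, $u$ satisfies
  \eqref{eq:weak} with $\ep=0$, and hence \eqref{eq:mass} for a.e.\ $t$.

  \medskip\noindent\textsf{\emph{Limit in the estimates.}}
  Fatou's lemma gives \eqref{eq:dual}, and also
  $H(u(t))\le\liminf_nH(u^n(t))$ for a.e.\ $t$. If measurable functions
  $g_n$ converge a.e.\ on $Q_T$ to a finite function $g$, then
  \eqref{eq:mono}, monotone convergence and Fatou's lemma give
  \begin{equation}\label{eq:lsc}
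    \int_0^t\E_0(g)=\sup_{s>0}\int_0^t\E_s(g)
    \le\sup_{s>0}\,\liminf_{n}\int_0^t\E_s(g_n)
    \le\liminf_n\int_0^t\E_{\ep_n}(g_n).
  \end{equation}
  With $g_n=\beta_i(u_i^n)$ this proves \eqref{eq:entjump} for $u$ and
  $\ep=0$, provided that $\beta_i(u_i)$ is finite a.e.

  Finiteness is only in question if $\beta_i(0)=-\infty$. In that case
  the integrands of the bounded sequence
  $\int_0^T\E_1(\beta_i(u_i^n))$ tend to $+\infty$ on
  $\{(t,x,x'):u_i(t,x)=0<u_i(t,x')\}$. By Fatou's lemma this set is
  negligible. As $u_i(t)$ has positive mass for a.e.\ $t$, it follows
  that $u_i>0$ a.e.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}

\begin{proof}
  Take $\rho_n=\rho$ and $\ep_n=1/n$ for $n\ge2$, and let $u^n$ be
  given by Proposition~\ref{prop:ode}. Assumption (i) of
  Proposition~\ref{prop:stability} holds with $b_i(r)=r$, and (ii)
  follows from \eqref{eq:max}. We obtain a $(0,\rho)$-admissible
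  solution $u$, which inherits \eqref{eq:max}. By \eqref{eq:lsc} with
  $g_n=u_i^n$, we have $u_i\in\fsL^2(0,T;\fsH^1(\T^d))$.

  Since $a_i$ and $\nabla a_i$ are bounded,
  $\partial_tu_i=\Delta(a_iu_i)$ lies in
  $\fsL^2(0,T;\fsH^{-1}(\T^d))$, and \eqref{eq:embedding} gives
  $u_i\in\fsC^0([0,T];\fsL^2(\T^d))$. As $h_i$ is Lipschitz on the
  interval in \eqref{eq:max}, both $u_i$ and $h_i(u_i)$ are continuous
  in time with values in $\fsL^1(\T^d)$. Therefore \eqref{eq:mass} and
  \eqref{eq:ent} extend to every $t\in[0,T]$.
\end{proof}

\subsection{The local limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
  The solutions $u^n$ are positive and $(0,\rho_n)$-admissible. We
  apply Proposition~\ref{prop:stability} with $\ep_n=0$. Since
  $\alpha_i>0$ a.e., the function $\beta_i$ is strictly increasing, and
  \eqref{eq:ent} gives (i) with $b_i=\beta_i$.

  By \eqref{eq:growth} and the continuity of $\mu_1$, for every
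  $\eta>0$ there is $C_\eta$ such that
  $\mu_1(r)\le\eta\,(h_2(r)+r^2)+C_\eta$ on $\nnR$. With
  \eqref{eq:uniform} this yields
  \[
    \int_E\mu_1(u_2^n)\le\eta\,C+C_\eta|E|
  \]
  for every measurable $E\subset Q_T$. The same bound holds for
  $\mu_2(u_1^n)$, which proves (ii). A subsequence thus converges in
  $\fsL^1(Q_T)$ to a $(0,\rho)$-admissible solution, and this is the
  assertion.
\end{proof}

\end{document}
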